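\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\cK}{{\cal K}}
\newcommand{\tp}{^{\mathrm t}}
\newcommand{\sgn}{\mathop{\rm sgn}}
\newcommand{\R}{{\mathbb R}}

\title{A pathwise comparison of the sequential optimizing strategy with universal portfolios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sequential optimizing strategy bets in each round the proportion which has been best so far. In portfolio selection it is the follow-the-leader rule with a logarithmic barrier, whose worst-case regret is known to be exponential in the dimension $d$. We characterize the paths on which it fails. Up to factors of order $d^2$ and a logarithmic term, its regret equals the amount by which a tempered universal portfolio beats the best constant portfolio in hindsight. Hence its regret after $N$ rounds is $O(d^3\log N)$ with high probability in every market having a growth optimal constant portfolio, without independence, stationarity or lower bounds on the prices. If that portfolio is interior, the regret is one half of a log determinant, and the log capital differs from that of Cover's universal portfolio by at most a power of $\log\log N$. In the setting of Kumon, Takemura and Takeuchi the difference is $O(\log\log N)$, and we show that this order is attained, with either sign.
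\end{abstract}

\section{Introduction}
\label{sec:intro}

Kumon, Takemura and Takeuchi \cite{ktt} introduced the sequential optimizing strategy (SOS) for the $d$-dimensional bounded forecasting game of Shafer and Vovk \cite{sv}. Skeptic adds some training data to the past moves of Reality, and bets the constant proportion which is best for this sample. One concave maximization thus replaces the integration required by Cover's universal portfolio \cite{cover}. In \cite{ktt} the two strategies performed similarly on stock prices, and their theoretical comparison was left open.

The same question has been pursued in online learning, where SOS is known as log-barrier follow-the-regularized-leader \cite{ah}. The universal portfolio has regret $O(d\log N)$ on every path. Van Erven, van der Hoeven, Kot{\l}owski and Koolen \cite{ehkk} conjectured that the leader does as well. Zimmert, Agarwal and Kale \cite{zak} disproved this by a lower bound of order $2^d\log N\log\log N$. Without a lower bound on the price relatives, the upper bound quoted in \cite{zak} is of order $d(\log N)^{d+1}$ for $d+1$ assets. Regret $O(d\log N)$ has since been achieved by more elaborate algorithms \cite{jog,jss}. For i.i.d.\ data the leader can be analyzed by leaving one observation out, as is done in \cite{designs} for a matrix problem. Its one-dimensional form is used in sequential testing \cite{wr}, and has been studied under i.i.d.\ null hypotheses in \cite{war}. These arguments rely on the i.i.d.\ assumption, which is foreign to the forecasting game.

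In this paper we determine on which paths SOS has logarithmic regret. Let $G_N$ be the log capital of a universal portfolio built from the square root of the capitals, minus the log capital of the best constant proportion in hindsight. Theorem \ref{thm:1} shows that on every path the regret of SOS lies between $cG_N/d^2$ and $Cd^2(G_N+d\log N)$, when the training data have size $O(d)$. So Reality can defeat SOS only by letting one fixed strategy beat every constant proportion. In a market with a growth optimal constant proportion this has small probability, whatever the dependence between the rounds. The logarithmic regret conjectured in \cite{ehkk} therefore holds in all such markets, with $d^3$ in place of $d$. To our knowledge no bound of order $\log N$ was known there, even for fixed $d$.

We then make the comparison asked for in \cite{ktt}. Theorem \ref{thm:2} expresses the regrets of SOS and of the universal portfolio by the same log determinant. The error depends only logarithmically on the hindsight log capital. In a fair game it is a power of $\log\log N$, with no condition on the eigenvalues of the quadratic variation. Theorem \ref{thm:3} shows that the error is real: for suitable bounded martingales either strategy can beat the other by a power of $\log N$.

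Several of our tools are borrowed. Tempered posteriors are a standard way to control Hellinger distances \cite{zhang}. Negative regret is used in \cite{lwz,zak} to pay for restarts, and rounds of small and large leverage are separated in \cite{jss}. The log determinant expansion has a counterpart in Wei's analysis of predictive least squares \cite{wei}. Our martingale example builds on the inconsistency example of Lai and Wei \cite{lw}. The main new step is Lemma \ref{lem:key}, which compares the leverage of the leader with the spread of the tempered posterior.

The paper is organized as follows. In Section \ref{sec:main} we define the strategies and state the results. Section \ref{sec:proof} contains the proofs of the pathwise bounds, and Section \ref{sec:examples} constructs the examples. Section \ref{sec:discussion} lists what remains open. A lemma on determinants is proved in the Appendix.

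\section{The strategies and the comparison of their capital processes}
\label{sec:main}

Let $D\subset\R^d$ be compact. We consider the following game.

\medskip\noindent
\textsc{Bounded Forecasting Game}\\
\textbf{Protocol:}\\
\hspace*{1em}$\cK_0:=1$.\\
\hspace*{1em}FOR $n=1,2,\dots$:\\
\hspace*{2em}Skeptic announces a proportion $\alpha\in\R^d$.\\
\hspace*{2em}Reality announces $x_n\in D$.\\
\hspace*{2em}$\cK_n:=\cK_{n-1}(1+\alpha\cdot x_n)$.\\
\hspace*{1em}END FOR
\medskip

Fix training vectors $x_i$, $-n_0<i\le 0$. We assume that their convex hull $T$ contains $D$ and has the origin in its interior. In particular $n_0\ge d+1$. The set of proportions
\[
P=\{\alpha \mid 1+\alpha\cdot x_i>0 \text{ for all } i\le0\}
\]
is bounded, open and convex, and $1+\alpha\cdot x>0$ on $P\times T$. We say that there is a \emph{margin} if $1+\alpha\cdot x\ge\epsilon_0$ on $P\times D$ for some $\epsilon_0>0$. A margin is assumed throughout \cite{ktt}. We assume it only where stated.

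Unrestricted portfolio selection is the main example without a margin. Let $y=(y^0,\dots,y^d)\ne0$ be non-negative price relatives with average $\bar y$, and let $w$ be a portfolio. Put $x^j=(y^j-y^0)/\bar y$ and $\alpha^j=w^j-1/(d+1)$ for $1\le j\le d$. Then $1+\alpha\cdot x=w\cdot y/\bar y$. As training vectors take the images of the $n_0=d+1$ unit vectors $y$. Then $D=T$, and $P$ corresponds to the open simplex of portfolios.

Sums over $i\le n$ always include the training data. Let
\[
\Phi_n(\alpha)=\sum_{i\le n}\log(1+\alpha\cdot x_i),\qquad
\alpha_n=\mathop{\rm argmax}_{\alpha\in P}\Phi_n(\alpha).
\]
SOS bets $\alpha_{n-1}$ in round $n$, and we denote its capital by $\cK^*_N$. In the portfolio example $\Phi_0$ is, up to a constant, the logarithmic barrier $\sum_j\log w^j$. The capital of a constant proportion, the hindsight capital and the \emph{regret} of SOS are
\[
\cK_N(\alpha)=\prod_{n=1}^N(1+\alpha\cdot x_n),\qquad
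\bar\cK_N=\max_{\alpha\in\bar P}\cK_N(\alpha),\qquad
R_N=\log\frac{\bar\cK_N}{\cK_N^*},
\]
where $\bar P$ is the closure of $P$.

Let $\mu_n$ be the probability distribution on $P$ with density proportional to $e^{\Phi_n/2}$, and let $\bar\alpha_n$ be its mean. The \emph{tempered portfolio} bets $\bar\alpha_{n-1}$ in round $n$. We denote its capital by $\cK^\circ_N$ and put
\[
G_N=\log\cK^\circ_N-\log\bar\cK_N .
\]
Our first theorem says that $G_N$ governs the regret of SOS.

\begin{theorem}
\label{thm:1}
For every path and every $N\ge1$,
\[
\frac{G_N}{2300(d+1)^2}\ \le\ R_N\ \le\ 72(d+1)^2\bigl(G_N+4n_0\log(N+1)\bigr).
\]
In particular, $R_N=O(\log N)$ on a path if and only if $G_N$ is bounded above by a multiple of $\log(N+1)$ on that path.
\end{theorem}

Recall that a strategy \emph{weakly forces} an event if its capital is unbounded on every path outside the event. Since $\bar\cK_N\ge1$, the tempered portfolio weakly forces $R_N=O(\log N)$.

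For a measure-theoretic statement, let $(x_n)$ be adapted to a filtration $({\cal F}_n)$. We call $\beta\in\bar P$ \emph{growth optimal} if, almost surely, $1+\beta\cdot x_n>0$ and
\begin{equation}
\label{eq:go}
E\Bigl[\frac{1+\alpha\cdot x_n}{1+\beta\cdot x_n}\Bigm|{\cal F}_{n-1}\Bigr]\le1
\qquad(\alpha\in\bar P,\ n\ge1).
\end{equation}
Every i.i.d.\ market has such a $\beta$, because (\ref{eq:go}) is the Kuhn--Tucker condition for the log-optimal portfolio \cite[Chapter 16]{ct}. For martingale differences we can take $\beta=0$. Condition (\ref{eq:go}) also holds when $y^j$ is the likelihood which the $j$-th of $d+1$ adaptive forecasters gives to the outcome, and the outcomes follow a fixed mixture of the forecasts.

Under (\ref{eq:go}) the ratio $\cK_N^\circ/\cK_N(\beta)$ is a non-negative supermartingale which dominates $e^{G_N}$. Ville's inequality therefore gives the following corollary.

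\begin{corollary}
\label{cor:1}
Suppose that some $\beta\in\bar P$ is growth optimal, and let $0<\delta<1$. With probability at least $1-\delta$,
\[
R_N\le72(d+1)^2\bigl(4n_0\log(N+1)+\log(1/\delta)\bigr)\qquad\text{for all }N\ge1 .
\]
For unrestricted portfolio selection the right-hand side is of order $d^3\log(N+1)+d^2\log(1/\delta)$.
\end{corollary}

We turn to the universal portfolio on the same set of proportions. Its capital and regret are
\[
\cK^U_N=\int_P\cK_N(\alpha)p(\alpha)\,d\alpha,\qquad R^U_N=\log\frac{\bar\cK_N}{\cK^U_N}.
\]
Here $p$ is a bounded probability density on $P$ which is at least a positive multiple of $e^{\Phi_0}$. This covers Cover's uniform prior and the prior given by the training data. Put
\begin{gather*}
V_N=\sum_{i\le N}x_ix_i\tp,\qquad \ell_N=\log\frac{\det V_N}{\det V_0},\\
H_N=\max_{0\le n\le N}\Phi_n(\alpha_n)\ge0,\qquad L_N=\log(e+H_N).
\end{gather*}
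Let $\kappa=1$ if there is a margin and $\kappa=n_0$ otherwise. From now on $c$ and $C$ denote positive constants which depend only on $D$, the training data and $p$.

\begin{theorem}
\label{thm:2}
For every path and every $N$,
\[
|R_N-\tfrac12\ell_N|\le CL_N^\kappa,\qquad |R^U_N-\tfrac12\ell_N|\le CL_N .
\]
Both left-hand sides are bounded in $N$ on any path for which
\begin{equation}
\label{eq:exc}
\inf_n\frac{\lambda_{\min}(V_n)}{(1+H_n)^{1+\eta}}>0\qquad\text{for some }\eta>0 .
\end{equation}
\end{theorem}

\begin{corollary}
\label{cor:2}
SOS weakly forces the event that
\begin{equation}
\label{eq:cor}
|R_N-\tfrac12\ell_N|+\Bigl|\log\frac{\cK^*_N}{\cK^U_N}\Bigr|=O\bigl(\log^\kappa(e+\ell_N)\bigr),
\end{equation}
and that the left-hand side is bounded if $\inf_n\lambda_{\min}(V_n)/(1+\ell_n)^{1+\eta}>0$ for some $\eta>0$.

If some $\beta\in P$ is growth optimal, the same statements hold almost surely, with $V_N$ formed from the vectors $x_i/(1+\beta\cdot x_i)$.
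\end{corollary}

We always have $\ell_N\le d\log N+C$. So in a market with an interior growth optimal portfolio, almost surely
\[
R_N\le\frac d2\log N+O\bigl((\log\log N)^\kappa\bigr).
\]
The leading term is the minimax regret for $d+1$ assets \cite{oc}.

With a margin, $\log(\cK^U_N/\cK^*_N)$ is thus $O(\log N)$ on all paths, because $H_N=O(N)$, and $O(\log\log N)$ almost surely in fair games. Neither order can be lowered, and neither strategy dominates the other.

\begin{theorem}
\label{thm:3}
Let $D=[-1,1]^d$, fix any training data with a margin, and choose one of the signs $\pm$.
\begin{enumerate}
\item[\rm(a)] For $d=1$ there is a path with
$\displaystyle\limsup_N\frac{\pm\log(\cK^U_N/\cK^*_N)}{\log N}>0$.
\item[\rm(b)] For $d=2$ there is a martingale difference sequence in $D$ with
$\displaystyle\limsup_N\frac{\pm\log(\cK^U_N/\cK^*_N)}{\log\log N}>0$ almost surely.
\end{enumerate}
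\end{theorem}

For $d=1$ the eigenvalue condition of Corollary \ref{cor:2} always holds. So (b) requires $d\ge2$.

\section{Proofs of the pathwise bounds}
\label{sec:proof}

We first express the regret through the leverages of the leader. We then compare these leverages with the tempered portfolio and with the quadratic variation.

\subsection{Properties of the leader}

Write $\|w\|_A^2=w\tp Aw$ and
\begin{gather*}
x(\alpha)=\frac{x}{1+\alpha\cdot x},\qquad
I_n(\alpha)=\sum_{i\le n}x_i(\alpha)x_i(\alpha)\tp=-\nabla^2\Phi_n(\alpha),\\
a_n=x_n(\alpha_{n-1})\tp I_{n-1}(\alpha_{n-1})^{-1}x_n(\alpha_{n-1}),\qquad
\Delta_n=\Phi_n(\alpha_n)-\Phi_n(\alpha_{n-1}).
\end{gather*}
Since $\log(1+\alpha_{n-1}\cdot x_n)=\Phi_n(\alpha_n)-\Phi_{n-1}(\alpha_{n-1})-\Delta_n$, we have, as in \cite{ktt},
\begin{equation}
\label{eq:reg}
R_N=\sum_{n=1}^N\Delta_n+\bigl\{\log\bar\cK_N-\Phi_N(\alpha_N)+\Phi_0(\alpha_0)\bigr\}.
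\end{equation}
The next lemma is standard for self-concordant functions \cite{nesterov}. Let $\omega(u)=u-\log(1+u)$.

\begin{lemma}
\label{lem:basic}
\begin{enumerate}
\item[\rm(i)] For $\alpha\in P$ and $x\in T$ we have $x(\alpha)\tp I_0(\alpha)^{-1}x(\alpha)\le1$. In particular $a_n\le1$.
\item[\rm(ii)] For $\alpha\in P$ and $t=\|w\|_{I_n(\alpha)}$,
\[
\omega(t)\le\Phi_n(\alpha)+\nabla\Phi_n(\alpha)\cdot w-\Phi_n(\alpha+w)\le\omega(-t).
\]
The first inequality holds if $\alpha+w\in P$. The second holds if $t<1$, and then $\alpha+w\in P$.
\item[\rm(iii)] $|\Delta_n-a_n/2|\le a_n^{3/2}/2$ and $a_n/7\le\Delta_n\le a_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $x=\sum_{i\le0}c_ix_i$ is a convex combination, then $x(\alpha)$ is the convex combination of the $x_i(\alpha)$ with weights $c_i(1+\alpha\cdot x_i)/(1+\alpha\cdot x)$. Hence $|x(\alpha)\cdot w|\le\|w\|_{I_0(\alpha)}$ for all $w$.

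(ii) Put $u_i=x_i(\alpha)\cdot w$, so that $\sum u_i^2=t^2$. The middle expression equals $\sum\omega(u_i)$, and $\omega(u)/u^2=\int_0^1s/(1+su)\,ds$ is decreasing on $(-1,\infty)$.

(iii) The gradient of $\Phi_n$ at $\alpha_{n-1}$ is $x_n(\alpha_{n-1})$. Its squared norm with respect to $I_n(\alpha_{n-1})^{-1}$ is $\lambda^2=a_n/(1+a_n)\le1/2$. Maximizing over $w$ in (ii) gives $\omega(\lambda)\le\Delta_n\le\omega(-\lambda)$. Finally,
\[
\omega(\lambda)\ge\frac{\lambda^2}{2(1+\lambda)}=\frac{1-\lambda}2a_n,\qquad
\omega(-\lambda)\le\frac{\lambda^2}{2(1-\lambda)}=\frac{1+\lambda}2a_n. \qedhere
\]
\end{proof}

\subsection{The leader and the tempered posterior}

Fix a round $n$. In this subsection $E$ denotes expectation over $\alpha\sim\mu_{n-1}$. Put
\[
Y(\alpha)=\frac{1+\alpha\cdot x_n}{1+\bar\alpha_{n-1}\cdot x_n},\qquad
h_n=E(1-\sqrt Y)^2=2-2E\sqrt Y ,
\]
where we used $EY=1$. The leverage $a_n$ is computed at the mode of $\mu_{n-1}$, whereas $h_n$ depends on where its mass lies. In high dimensions these places can be far apart. Nevertheless the two quantities are comparable.

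\begin{lemma}
\label{lem:key}
$a_n\le72(d+1)^2h_n$ and $h_n\le162(d+1)^2a_n$.
\end{lemma}

\begin{proof}
Let $f$ be the density of $\mu_{n-1}$. It is log-concave with mode $\alpha_{n-1}$. Put $I=I_{n-1}(\alpha_{n-1})$, $g=x_n(\alpha_{n-1})$ and $\theta=1/(d+1)$, so that $(1-\theta)^{-d}\le e$. If $a_n=0$ then $x_n=0$ and $h_n=0$, so assume $a_n>0$.

For the first inequality consider the two points
\[
z_\pm=\alpha_{n-1}\pm\frac{I^{-1}g}{2\sqrt{a_n}},\qquad\text{for which}\quad
Y(z_\pm)=Y(\alpha_{n-1})\Bigl(1\pm\frac{\sqrt{a_n}}2\Bigr).
\]
They lie at $I$-distance $1/2$ from the mode. Since $\omega(-1/2)\le1/4$, Lemma \ref{lem:basic}(ii) gives $z_\pm\in P$ and $f(z_\pm)\ge e^{-1/8}\max f$. Let $z$ be either point, and let $\Theta(\alpha)=(1-\theta)\alpha+\theta z$. By log-concavity,
\[
f(\Theta(\alpha))\ge f(\alpha)^{1-\theta}f(z)^\theta\ge e^{-\theta/8}f(\alpha).
\]
A change of variables now shows that for every $\varphi\ge0$,
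\[
E\varphi(\Theta(\alpha))\le e^{\theta/8}(1-\theta)^{-d}E\varphi(\alpha)\le3E\varphi(\alpha).
\]
Take $\varphi=\psi(Y)$ with the convex function $\psi(y)=(1-\sqrt y)^2$. As $Y$ is affine, Jensen's inequality gives
\[
\psi\bigl(1+\theta(Y(z)-1)\bigr)\le3h_n .
\]
For $u\ge-1$ we have $\psi(1+u)\ge\min(u^2,1)/6$. Put $\zeta=(d+1)\sqrt{18h_n}$. If $\zeta\ge1$, then $a_n\le1\le4\zeta^2$. If $\zeta<1$, then $18h_n<1$, and we obtain $|Y(z_\pm)-1|\le\zeta$. Therefore
\[
\frac{\sqrt{a_n}}2=\frac{Y(z_+)-Y(z_-)}{Y(z_+)+Y(z_-)}\le\zeta .
\]
In both cases $a_n\le4\zeta^2=72(d+1)^2h_n$.

For the second inequality let $J(\alpha)=\log f(\alpha_{n-1})-\log f(\alpha)\ge0$. Log-concavity gives $f(\alpha)e^{\theta J(\alpha)}\le f((1-\theta)\alpha+\theta\alpha_{n-1})$. Integrating, we get $Ee^{\theta J}\le e$, and hence $EJ^2\le4(d+1)^2$. Let $t=\|\alpha-\alpha_{n-1}\|_I$. By Lemma \ref{lem:basic}(ii), $J\ge\omega(t)/2\ge(t-1)/4$. Thus $Et^2\le81(d+1)^2$.

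For every $k>0$,
\[
E(1-\sqrt{kY})^2\ge1-(E\sqrt Y)^2=h_n(1-h_n/4)\ge h_n/2 .
\]
With $k=1/Y(\alpha_{n-1})$ we have $kY=1+g\cdot(\alpha-\alpha_{n-1})$. So $(1-\sqrt{kY})^2\le(kY-1)^2\le a_nt^2$, and $h_n\le2a_nEt^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

Let $Z_n=\int_Pe^{\Phi_n/2}d\alpha$. Then $Z_n/Z_{n-1}=(1+\bar\alpha_{n-1}\cdot x_n)^{1/2}(1-h_n/2)$, so that
\begin{equation}
\label{eq:G}
G_N=\Bigl\{2\log\frac{Z_N}{Z_0}-\log\bar\cK_N\Bigr\}-2\sum_{n=1}^N\log\Bigl(1-\frac{h_n}2\Bigr).
\end{equation}
We bound the braces in (\ref{eq:reg}) and (\ref{eq:G}). On the one hand $\Phi_N(\alpha)\le\log\bar\cK_N+\Phi_0(\alpha)$. On the other hand, let $\gamma\in\bar P$ attain $\bar\cK_N$, and let $s=1/(N+1)$. For $\alpha\in P$ put $\alpha'=(1-s)\gamma+s\alpha\in P$. We have $1+\alpha'\cdot x_i\ge(1-s)(1+\gamma\cdot x_i)$ for $i\ge1$, and $1+\alpha'\cdot x_i\ge s(1+\alpha\cdot x_i)$ for $i\le0$. Hence
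\[
\Phi_N(\alpha')\ge\log\bar\cK_N+\Phi_0(\alpha)-1-n_0\log(N+1).
\]
Taking $\alpha=\alpha_0$, we see that the brace in (\ref{eq:reg}) lies in $[0,\,1+n_0\log(N+1)]$. Integrating over $\alpha$, with Jacobian $s^d$, we see that the brace in (\ref{eq:G}) lies in $[-1-(n_0+2d)\log(N+1),\,0]$.

Since $n_0\ge d+1$, we have $1+(n_0+2d)\log(N+1)\le3n_0\log(N+1)$. Also $-2\log(1-h/2)\ge h$. So (\ref{eq:G}) gives
\[
\sum_{n=1}^Nh_n\le G_N+3n_0\log(N+1).
\]
By Lemmas \ref{lem:basic} and \ref{lem:key}, $\Delta_n\le72(d+1)^2h_n$. The upper bound of the theorem now follows from (\ref{eq:reg}).

For the lower bound, note that $Y$ is constant or has a log-concave density. It is therefore at least its mean with probability at least $1/e$ \cite[Lemma 5.4]{lv}. Hence $1-h_n/2=E\sqrt Y\ge1/e$, and so $-2\log(1-h_n/2)\le2h_n$. Consequently
\[
G_N\le2\sum h_n\le324(d+1)^2\sum a_n\le2268(d+1)^2\sum\Delta_n\le2268(d+1)^2R_N .
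\]
This proves Theorem \ref{thm:1}.

\subsection{Approximating the capital of the universal portfolio}

Fix $\Gamma\ge2$ such that $1+\alpha\cdot x\le\Gamma$ on $P\times T$. Then $I_n(\alpha)\ge V_n/\Gamma^2$ on $P$. Let
\[
r_n=\min_{x\in T}(1+\alpha_n\cdot x)\in(0,1].
\]
The minimum is attained at a training vector.

\begin{lemma}
\label{lem:lead}
$1/r_n\le2+2H_n$ and $\|\alpha_n\|_{V_n}^2\le2\Gamma^2H_n$.
\end{lemma}

\begin{proof}
Put $\rho_i=1+\alpha_n\cdot x_i$. From $\alpha_n\cdot\nabla\Phi_n(\alpha_n)=0$ we get $\sum_{i\le n}(1/\rho_i-1)=0$. Hence
\[
H_n\ge\Phi_n(\alpha_n)=\sum_{i\le n}\Bigl(\log\rho_i+\frac1{\rho_i}-1\Bigr).
\]
The $i$-th term equals $\int_1^{\rho_i}(u-1)u^{-2}du$, which is at least $(\rho_i-1)^2/(2\Gamma^2)$. It is also at least $1/(2\rho_i)-1$.
\end{proof}

\begin{lemma}
\label{lem:laplace}
$|\log\bar\cK_N-\Phi_N(\alpha_N)|+|R^U_N-\frac12\ell_N|\le C(1+\log(1/r_N))$.
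\end{lemma}

\begin{proof}
Expand $\log\cK_N=\Phi_N-\Phi_0$ around $\alpha_N$. Its value there is at most $\Phi_N(\alpha_N)+n_0\log(1/r_N)$. The linear term is
\[
-\nabla\Phi_0(\alpha_N)\cdot(\alpha-\alpha_N)=\sum_{i\le0}\Bigl(1-\frac{1+\alpha\cdot x_i}{1+\alpha_N\cdot x_i}\Bigr)\le n_0 .
\]
The Hessian is at most $-(V_N-V_0)/\Gamma^2$, and $\|\alpha-\alpha_N\|_{V_0}\le C$ on $P$. Thus
\[
\log\cK_N(\alpha)\le\Phi_N(\alpha_N)+n_0\log(1/r_N)+C-\frac{\|\alpha-\alpha_N\|^2_{V_N}}{2\Gamma^2}.
\]
Together with $\log\bar\cK_N\ge\Phi_N(\alpha_N)-\Phi_0(\alpha_0)$, this bounds the first term of the lemma. By integration it also gives
\[
\log\cK^U_N\le\Phi_N(\alpha_N)-\tfrac12\ell_N+n_0\log(1/r_N)+C .
\]

Conversely, $\cK_N^U\ge c\int_Pe^{\Phi_N}d\alpha$. On the ellipsoid $\|\alpha-\alpha_N\|_{I_N(\alpha_N)}\le1/2$ we have $\Phi_N\ge\Phi_N(\alpha_N)-1/4$. Since $I_N(\alpha_N)\le V_N/r_N^2$, its volume is at least $c\,r_N^d(\det V_N)^{-1/2}$. This gives the matching lower bound for $\log\cK_N^U$.
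\end{proof}

\subsection{Approximating the capital of SOS}

The matrices $I_n(\alpha_n)$ need not increase with $n$, so the $a_n$ do not telescope. We enclose these matrices between two increasing sequences.

Fix $N$. For $1\le n\le N$ put
\[
v_n=x_n\tp V_{n-1}^{-1}x_n,\qquad \delta_n=\max_{n-1\le k\le N}|\alpha_k\cdot x_n|.
\]
Call round $n$ \emph{light} if $\delta_n\le1/2$ and \emph{heavy} otherwise. Let $m$ be the number of heavy rounds, and let $r=\min_{k\le N}r_k$.

\begin{lemma}
\label{lem:sandwich}
\[
\Bigl|\sum_{n=1}^N\Delta_n-\frac{\ell_N}2\Bigr|\le
C\Bigl(1+\log\frac{1+m}r+\sum_{\rm light}v_n\delta_n+\sum_{\rm heavy}a_n\Bigr).
\]
\end{lemma}

\begin{proof}
For light rounds $a_n\le4\Gamma^2v_n$, and $\sum v_n^{3/2}\le C$ by Lemma \ref{lem:det}. In view of Lemma \ref{lem:basic}(iii), it suffices to compare $\sum_{\rm light}a_n$ with $\ell_N$.

For the upper bound let $\rho_i=1+\delta_i$ for light rounds, and $\rho_i=\Gamma$ for heavy rounds and training data. Put
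\[
B_n=\sum_{i\le n}\frac{x_ix_i\tp}{\rho_i^2},\qquad b_n=\frac{x_n\tp B_{n-1}^{-1}x_n}{\rho_n^2}.
\]
Then $V_n/\Gamma^2\le B_n\le V_n$, so $b_n\le\Gamma^2v_n$. Also $B_{n-1}\le I_{n-1}(\alpha_{n-1})$. For light $n$ it follows that
\[
a_n\le\Bigl(\frac{1+\delta_n}{1-\delta_n}\Bigr)^2b_n\le(1+16\delta_n)b_n\le\log(1+b_n)+C(v_n^2+v_n\delta_n).
\]
Finally, $\sum_{n=1}^N\log(1+b_n)=\log(\det B_N/\det B_0)\le\ell_N+C$.

For the lower bound we include all heavy rounds from the start. Put
\[
B'_n=\frac1{r^2}\Bigl(V_0+\sum_{\rm heavy}x_ix_i\tp\Bigr)+\sum_{{\rm light}\ i\le n}\frac{x_ix_i\tp}{(1-\delta_i)^2},
\qquad b'_n=\frac{x_n\tp(B'_{n-1})^{-1}x_n}{(1-\delta_n)^2},
\]
where $b_n'$ is defined for light $n$. Then $B'_n\ge V_n$, so $b'_n\le4v_n$. Also $B'_{n-1}\ge I_{n-1}(\alpha_{n-1})$. For light $n$ it follows that
\[
a_n\ge(1-4\delta_n)b'_n\ge\log(1+b_n')-16v_n\delta_n .
\]
Finally,
\[
\sum_{\rm light}\log(1+b'_n)=\log\frac{\det B'_N}{\det B'_0}\ge\ell_N-C-d\log\frac{1+m}{r^2}. \qedhere
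\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Lemma \ref{lem:lead}, $\log(1/r)\le CL_N$. So Lemma \ref{lem:laplace} gives the bound on $R_N^U$, and shows that the brace in (\ref{eq:reg}) is at most $CL_N$. It remains to estimate the terms in Lemma \ref{lem:sandwich}.

For $k\ge n-1$, the Cauchy--Schwarz inequality and Lemma \ref{lem:lead} give
\begin{equation}
\label{eq:cs}
(\alpha_k\cdot x_n)^2\le2\Gamma^2H_k\,x_n\tp V_k^{-1}x_n\le2\Gamma^2H_kv_n .
\end{equation}
Hence $\delta_n^2\le2\Gamma^2H_Nv_n$. By Lemma \ref{lem:det} we obtain
\[
m\le C(1+H_N)^{3/2},\qquad\sum_{\rm light}v_n\delta_n\le CL_N .
\]

If there is a margin, then $a_n\le(\Gamma/\epsilon_0)^2v_n$ in every round. Lemma \ref{lem:det} then gives $\sum_{\rm heavy}a_n\le C\log(1+m)\le CL_N$.

Without a margin, classify the heavy rounds by the integer vector
\[
\bigl(\lfloor\log_2(1+\alpha_{n-1}\cdot x_i)\rfloor\bigr)_{i\le0}.
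\]
The numbers $1+\alpha_{n-1}\cdot x_i$ lie in $[r,\Gamma]$, and at least one of them is at least 1 because $0\in T$. So there are at most $CL_N^{n_0-1}$ classes. In a given class choose one of its points $\alpha_{n-1}$ and call it $\gamma$. For every $n$ in the class and every $x\in T$, the numbers $1+\alpha_{n-1}\cdot x$ and $1+\gamma\cdot x$ differ by a factor of at most 2. Thus
\[
a_n\le16\,x_n(\gamma)\tp I_{n-1}(\gamma)^{-1}x_n(\gamma).
\]
Deleting the rounds outside the class from $I_{n-1}(\gamma)$ only increases the right-hand side. Now apply (\ref{eq:det}), starting from $I_0(\gamma)\ge V_0/\Gamma^2$, to the vectors $x_n(\gamma)$ of the class. Their norms are at most $C/r$, and Lemma \ref{lem:basic}(i) gives the hypothesis $u_j\le1$. So the class contributes at most $C\log(1+Cm/r^2)\le CL_N$. Altogether $\sum_{\rm heavy}a_n\le CL_N^{n_0}$, which proves the bound on $R_N$.

Finally assume (\ref{eq:exc}), and let $C'$ denote constants which may depend on the path. The number $u=x_n\tp V_k^{-1}x_n$ in (\ref{eq:cs}) satisfies $u\le C/\lambda_{\min}(V_k)$. Hence $H_ku\le C'u^{\eta/(1+\eta)}$, and
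\[
\delta_n^2\le C'v_n^{\eta/(1+\eta)}
\]
uniformly in $N$. By Lemma \ref{lem:det}, both $m$ and $\sum v_n\delta_n$ are bounded, and $\sum_{\rm heavy}a_n\le m$. Moreover $\|\alpha_n\|^2\le C'(1+H_n)^{-\eta}$ by Lemma \ref{lem:lead}. So $r_n\ge1/2$ when $H_n$ exceeds a constant, and $r_n\ge1/(2+2H_n)$ otherwise. All the error terms in Lemmas \ref{lem:laplace} and \ref{lem:sandwich} are therefore bounded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:2}]
Consider a path on which $\cK^*_n$ is bounded. For $n\le N$, Theorem \ref{thm:2} gives
\[
\Phi_n(\alpha_n)\le\log\cK_n^*+R_n+\Phi_0(\alpha_0)\le C'+\tfrac12\ell_N+C\log^\kappa(e+H_N).
\]
Maximizing over $n$, we obtain
\begin{equation}
\label{eq:H}
H_N=O(1+\ell_N).
\end{equation}
The first part now follows from Theorem \ref{thm:2}.

For $\beta\in P$ we use the identity
\[
\frac{1+\alpha\cdot x}{1+\beta\cdot x}=1+(\alpha-\beta)\cdot x(\beta).
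\]
Replace every move and every training vector $x$ by $x(\beta)$. We obtain a game of the same kind, with set of proportions $P-\beta$, and with a margin if the original game has one. The leader and the prior are shifted by $-\beta$, and all capitals are divided by $\cK_N(\beta)$. By (\ref{eq:go}) the new capital of SOS is a non-negative supermartingale. It is almost surely bounded, so the first part applies.
\end{proof}

\section{Paths on which one strategy beats the other}
\label{sec:examples}

In this section we prove Theorem \ref{thm:3}. Reality alternates two kinds of test moves. Before each of them she steers the leader to a prescribed point by very small moves. Below, $O(\cdot)$ may depend on the path, and in case (b) all statements hold almost surely.

\subsection{The test moves}

Let $\mathbf e$ be the last coordinate vector, and let $b$ denote the last coordinate of a proportion. Fix $b_1\in(0,1/2)$ with $Q=[-2b_1,2b_1]^d\subset P$. Put
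\[
q(b)=\tfrac12\bigl\{(1+b)^{-2}+(1-b)^{-2}\bigr\},\quad
F(b)=q(b)+\tfrac14q(b/2),\quad \pi(b)=\frac{q(b)}{F(b)}.
\]
Since $q$ is strictly increasing on $[0,1)$, we have $\pi(b_1)>\pi(0)=4/5$. Let $(b',b'')$ be $(b_1,0)$ or $(0,b_1)$.

In stage $t=1,2,\dots$, Reality steers towards the target $b'$ and plays the test move $\epsilon_t\mathbf e$. She then steers towards $b''$ and plays the test move $\epsilon'_t\mathbf e/2$. In case (a) we take $\epsilon_t=\epsilon_t'=(-1)^t$. In case (b) all signs are independent fair coin tosses.

Let $\phi(b)$ be the contribution to $\Phi_n$ of the test moves made so far. During stage $t$, uniformly in $|b|\le2b_1$,
\begin{equation}
\label{eq:phi}
\phi'(b)=O(t),\qquad -\phi''(b)=tF(b)+O(t^{2/3}).
\end{equation}

We shall arrange the following properties. Let $N$ be the round just before a test move of stage $t$, with target $b^\circ$. Let $A=1$ in case (a). In case (b) let $A$ be the sum of the squared first coordinates of the steering moves. For all large $t$:
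\begin{enumerate}
\item[(S1)] $\alpha_N\in Q$, and its last coordinate is $b^\circ+O(1/t)$.
\item[(S2)] $1/\mathbf e\tp I_N(\alpha_N)^{-1}\mathbf e=tF(b^\circ)+O(t^{2/3})$.
\item[(S3)] $\ell_N=\log A+\log t+O(1)$, and the sum of $a_n$ over the steering moves is $\log A+O(1)$.
\item[(S4)] $N=O(t^5)$ in case (a), and $\log N=O(t^6)$ in case (b).
\end{enumerate}

These properties imply the theorem. By (S1) and (S2), the leverages of the two test moves of stage $t$ are
\[
\frac{(1+\epsilon_tb')^{-2}}{tF(b')}+O(t^{-4/3}),\qquad
\frac{(1+\epsilon'_tb''/2)^{-2}}{4tF(b'')}+O(t^{-4/3}).
\]
The series $\sum\epsilon_t/t$ and $\sum\epsilon_t'/t$ converge. So the leverages of the test moves up to stage $t$ add up to $(\pi(b')+1-\pi(b''))\log t+O(1)$.

Because of the margin, $\sum a_n^{3/2}\le C\sum v_n^{3/2}\le C$. By (\ref{eq:reg}), (S1) and Lemmas \ref{lem:basic} and \ref{lem:laplace}, we have $R_N=\frac12\sum a_n+O(1)$ and $R^U_N=\frac12\ell_N+O(1)$. With (S3) this gives
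\[
\log\frac{\cK^U_N}{\cK^*_N}=R_N-R_N^U=\frac{\pi(b')-\pi(b'')}2\log t+O(1).
\]
The two choices of $(b',b'')$ give the two signs, and (S4) completes the proof.

\subsection{Steering along a deterministic path}

Let $d=1$, and let $U$ be the sum of the steering moves so far. In stage $t$ Reality repeats the move $t^{-3}$ or the move $-t^{-3}$ until $|U+\phi'(b^\circ)|\le1$. By (\ref{eq:phi}) this takes $O(t^4)$ rounds, which gives (S4). It also shows that the squares of all steering moves have a finite sum.

Consequently $\Phi_N'(b^\circ)=U+\phi'(b^\circ)+O(1)=O(1)$. Since $-\Phi_N''\ge V_N/\Gamma^2\ge ct$, we obtain (S1). Then $I_N(\alpha_N)=-\phi''(\alpha_N)+O(1)$ gives (S2). Finally $V_N=5t/4+O(1)$ and $a_n\le Cx_n^2$, which gives (S3).

\subsection{Steering by a martingale}

Let $d=2$. Fair moves along $\mathbf e$ cannot push the leader in a chosen direction. As in \cite{lw}, Reality uses the random error in the first coordinate for this purpose.

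Write $x=(x_{(1)},x_{(2)})$. With all sums taken over the steering moves so far, put
\begin{gather*}
s=\sum x,\qquad A=\sum x_{(1)}^2,\qquad \tau=\frac1A\sum x_{(1)}x_{(2)},\\
W=\sum x_{(2)}^2-A\tau^2,\qquad U=s_{(2)}-\tau s_{(1)},\qquad z=s_{(1)}/\sqrt A .
\end{gather*}
Reality begins with 64 steering moves $\pm(1,0)$ with fair signs. The later steering moves are grouped in episodes $k=6,7,\dots$. A subscript $k$ denotes the value at the start of episode $k$, when $A_k=2^k$. Episode $k$ consists of $32^k$ moves
\[
\pm4^{-k}(1,\ \tau_k+\eta_k),\qquad
\eta_k=-2^{1-k/2}\sigma_k\gamma_k\sgn z_k,\qquad \gamma_k=k^{-2/3},
\]
with independent fair signs. Here $\sgn0=1$, and $\sigma_k=\pm1$ is chosen from the past. Let $g_k$ be the sum of these signs divided by $32^{k/2}$. A direct calculation gives $A_{k+1}=2A_k$ and
\begin{gather*}
z_{k+1}=\frac{z_k+g_k}{\sqrt2},\qquad \tau_{k+1}=\tau_k+\frac{\eta_k}2,\qquad W_{k+1}=W_k+2\gamma_k^2,\\
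U_{k+1}=U_k+\sigma_k\gamma_k\bigl(|z_k|-g_k\sgn z_k\bigr).
\end{gather*}
Since $\sum|\eta_k|<1$, all moves lie in $D$ and $|\tau|\le1$. Moreover $W=O(1)$, and the cubes of the norms of the steering moves have a finite sum.

We have $Eg_k^2=Ez_k^2=1$ and $\sum\gamma_k^2<\infty$. Hence $\gamma_k(|z_k|+|g_k|)\to0$, and the martingale $\sum\sigma_k\gamma_kg_k\sgn z_k$ converges. From $Eg_k^4\le3$ and H\"older's inequality we get $E|g_k|\ge1/\sqrt3$. By symmetry of $g_k$, the conditional mean of $|z_{k+1}|$ at the start of episode $k$ is then at least $1/\sqrt6$. Subtracting these conditional means leaves another convergent martingale, and so
\begin{equation}
\label{eq:drift}
\sum_{j\le k}\gamma_j|z_j|\ge ck^{1/3}-O(1).
\end{equation}

To steer towards $b^\circ$, Reality puts $u=-\phi'(b^\circ)$ and $\sigma=\sgn(u-U)$. She runs episodes with $\sigma_k=\sigma$, at least one, until $\sigma(U-u)\ge0$. By (\ref{eq:drift}) the run terminates, and at its end $U=u+O(1)$. By (\ref{eq:phi}), the sum of $\gamma_j|z_j|$ over a run in stage $t$ is $O(t)$. So the episode index $k$ in stage $t$ satisfies $k\ge t$ and, by (\ref{eq:drift}), $k=O(t^6)$. This proves (S4).

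\emph{Proof of} (S1). At the end of a run put $\alpha^\circ=(s_{(1)}/A-\tau b^\circ,\ b^\circ)$. Since $s_{(1)}/A=z/\sqrt A\to0$, both coordinates of $\alpha^\circ$ are at most $b_1+o(1)$ in absolute value. For a steering move, $x(\alpha)=x-xx\tp\alpha+O(\|x\|^3)$ uniformly on $P$. Therefore
\[
\nabla\Phi_N(\alpha^\circ)=\bigl(0,\ U-Wb^\circ+\phi'(b^\circ)\bigr)+O(1)=O(1).
\]
Also $w\tp V_Nw\ge A(w_{(1)}+\tau w_{(2)})^2+ctw_{(2)}^2\ge ct\|w\|^2$, because $A\ge2^t$ and $|\tau|\le1$. Strong concavity gives $\alpha_N=\alpha^\circ+O(1/t)$.

\emph{Proof of} (S2) \emph{and} (S3). The capital of SOS is a non-negative martingale, so (\ref{eq:H}) holds. By Lemma \ref{lem:lead}, $r_n^{-2}=O(\log^2A)$. The test moves affect only the $(2,2)$ entry of $I=I_n(\alpha_n)$, and the training data contribute $O(r_n^{-2})$. Hence in every round
\[
I_{11}=A+O(r_n^{-2}),\qquad I_{12}=A\tau+O(r_n^{-2}).
\]
Let $S=I_{22}-I_{12}^2/I_{11}=1/\mathbf e\tp I^{-1}\mathbf e\ge c$. At the end of a run we have $r_N^{-1}=O(1)$ by (S1), so that $S=W-\phi''(b)+O(1)$, where $b$ is the last coordinate of $\alpha_N$. With (\ref{eq:phi}) this proves (S2). In the same way $\det V_N=(A+O(1))(5t/4+O(1))$, which is the first claim of (S3).

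For the second claim we use
\[
x\tp I^{-1}x=\frac{x_{(1)}^2}{I_{11}}+\frac{(x_{(2)}-x_{(1)}I_{12}/I_{11})^2}S .
\]
During episode $k$ the running value of $\tau$ lies between $\tau_k$ and $\tau_k+\eta_k$. So a move $x$ of this episode has leverage
\[
\frac{x_{(1)}^2}A+O\bigl(\|x\|^3+x_{(1)}^2\,k^24^{-k}+x_{(1)}^2\,\eta_k^2\bigr).
\]
The errors of episode $k$ add up to $O(k^22^{-k}+\gamma_k^2)$, which is summable. The main terms add up to $\log A+O(1)$. This proves (S3) and completes the proof of Theorem \ref{thm:3}.

\section{Some discussions}
\label{sec:discussion}

The regret of SOS is logarithmic except on paths where a fixed strategy substantially beats all constant proportions. In particular, Theorem \ref{thm:1} shows that the tempered portfolio has a large negative regret on any path where SOS has regret $2^d\log N$ with $d$ large. In a fair game the capital of SOS depends on the order of the moves only through the remainder in (\ref{eq:cor}). The order-dependent penalty in the information criterion of \cite{ktt} is an approximation to $\sum\Delta_n$. Up to that remainder, $\sum\Delta_n$ equals $\frac12\log\det V_N$ in such a game.

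We have not obtained the optimal dependence on the dimension in Corollary \ref{cor:1}. The factor $(d+1)^2$ comes from Lemma \ref{lem:key}, which is applied to each round separately. We do not know whether the order $d\log N$ conjectured in \cite{ehkk} holds non-asymptotically in all markets satisfying (\ref{eq:go}).

Theorem \ref{thm:3} shows that the exponent $\kappa=1$ is optimal when there is a margin. Without a margin the exponent $n_0$ may be too large. Finally, Corollary \ref{cor:2} needs an interior growth optimal proportion. When this proportion lies on the boundary, Corollary \ref{cor:1} gives logarithmic regret, but the exact coefficient of $\log N$ remains to be found.

\appendix
\section{A lemma on determinants}

Let $B_0$ be a symmetric matrix with $\lambda_{\min}(B_0)\ge\lambda>0$. Let $B_j=B_{j-1}+y_jy_j\tp$ with $\|y_j\|\le K$, and suppose that $u_j=y_j\tp B_{j-1}^{-1}y_j\le1$. Since $u_j\le2\log(1+u_j)$ and $1+u_j=\det B_j/\det B_{j-1}$, we have the familiar bound
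\begin{equation}
\label{eq:det}
\sum_{j=1}^mu_j\le2d\log(1+mK^2/\lambda).
\end{equation}

\begin{lemma}
\label{lem:det}
On every path the numbers $v_n=x_n\tp V_{n-1}^{-1}x_n$ have the following properties.
\begin{enumerate}
\item[\rm(i)] Any $m$ of them add up to at most $C\log(1+m)$.
\item[\rm(ii)] For $\eta>0$, the sum $\sum_nv_n^{1+\eta}$ is at most a constant which depends only on $\eta$, $D$ and the training data.
\item[\rm(iii)] For $M\ge e$, we have $\sum_nv_n\min(1,\sqrt{Mv_n})\le C\log M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting the other rounds from $V_{n-1}$ only increases $v_n$, and the result is still at most 1 by Lemma \ref{lem:basic}(i) with $\alpha=0$. So (i) follows from (\ref{eq:det}) with $B_0=V_0$.

By (i), the $k$-th largest of $v_1,\dots,v_N$ is at most $C\log(1+k)/k$ for every $N$. This gives (ii). In (iii) the $\lceil M^2\rceil$ largest terms contribute at most $C\log M$, by (i). The remaining terms contribute at most
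\[
C\sqrt M\sum_{k>M^2}\Bigl(\frac{\log(1+k)}k\Bigr)^{3/2}\le C. \qedhere
\]
\end{proof}

\end{document}
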